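# From Spirals to the General Solution of the Ultradiscrete Painlevé Equations of Type E

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultradiscrete Painlevé equations of types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ are generated by piecewise linear maps that preserve systems of spiraling polygons. We continue the spirals inward and show that the label of a spiral and a normalized lattice length along it are first integrals of the translations. Both are explicit and can be inverted. This solves the initial value problem for every element of the affine Weyl group, all non-autonomous real parameters and all initial values, with a number of operations independent of the time. As a consequence, every solution is eventually linear up to a period.

*2020 Mathematics Subject Classification:* 14T20; 14H70; 39A13

## 1 Introduction

The discrete Painlevé equations are translations in affine Weyl groups acting on families of rational surfaces [14]. When the action is subtraction free, it has a piecewise linear limit, whose translations are the ultradiscrete Painlevé equations [13]. Ormerod and Yamada [12] obtained these actions from spiraling polygons with three to eleven sides. For nine, ten and eleven sides, where the groups are of type $E$, the evolution is too long to write out. They describe a single step by the group law on a tropical curve, following [7]. The curve changes at every step, so this does not describe the iterates.

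In the autonomous case the curve is fixed, and Nobe [11] linearized the ultradiscrete QRT maps on it. The published non-autonomous results that we know of concern lower types. They include the special solutions of [16], Murata's two-parameter solutions of u-$\mathrm P_{\rm II}$ [10], and solutions with parity variables of u-$\mathrm P_{\rm II}$ and u-$\mathrm P_{\rm VI}$ [5, 17]. Monodromy data for $q$-Painlevé equations are studied in [3], and a $q\to0$ limit of the Riemann–Hilbert map of $q$-$\mathrm P_{\rm VI}$ in [6]. These works do not solve the piecewise linear equations of type $E$.

We solve all three. Let $\delta$ be the invariant parameter that measures the failure of the spirals to close, called $Q$ in [12].

**Theorem 1.1.** *Let $W$ be the representation of type $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$ in [12], with real parameters and $\delta\ne0$.*

*(a) On each of the two parameter regions in Table 1, a lattice of translations of finite index has the two first integrals (4.4). They determine the point by a closed formula.*

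*(b) There is a finite set $\mathcal F\subset W$ such that, at any parameters, any $w\in W$ factors as $w_3t_2w_2t_1w_1$, with $w_i\in\mathcal F$ and with $t_1,t_2$ translations covered by (a). Thus $w$, given as an affine map of the parameters, can be evaluated with an absolutely bounded number of arithmetic operations, comparisons, integer parts and square roots.*

*(c) Let the image of $w$ in the finite Weyl group have order $\nu$. For every initial point $P$, on each residue class modulo $6\nu$, the point $w^nP$ is an affine function of $n$ for $n\gg0$, and also for $n\ll0$. For the $E_8^{(1)}$ equation of [12], no passage to residue classes is needed.*

**Table 1.** The two regions, for $\delta=-Q<0$ and the parameters $A_i$ of (2.2). Indices are at most $k$ in type $E_k^{(1)}$. A symmetry reduces $\delta>0$ to this case.

| Region | Conditions | Centre of the spirals |
|---|---|---|
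| $\mathcal A_0$ | $A_i\le -Q$ for all $i$ | a triangle, fixed pointwise; the integrals are defined outside it |
| $\mathcal A_1$ | $A_1\ge2Q$; $A_1-A_i\ge2Q$ for $i\ge2$; $A_i+A_j+A_l\le0$ for distinct $i,j,l$ | a segment, near which the spirals join in pairs |

Several ideas come from earlier work. The moving cubic pencil is from [7]; for writing its translations as products of involutions, see [1] and the references there. Changing a toric model by mutations is standard in the cluster approach [2, 9]. Our basis of cubics is modelled on the theta functions of [4]. Shrinking families of polygons are studied in [8], and Schmitz [15] rotates such polygons by nodal slides in an autonomous setting. The proofs below use only the representations of [12] and elementary facts about Weyl groups.

Section 2 introduces coordinates adapted to a nodal cubic. Section 3 measures the polygons of the tropical pencil. Section 4 constructs the first integrals for the undecagon. Section 5 treats the enneagon and the decagon and completes the proof of Theorem 1.1. Section 6 discusses its limits.

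## 2 The geometry of the representations

Let $k\in\{6,7,8\}$. We draw the diagram $E_k^{(1)}$ as a chain $1,\dots,k-1$, with a node $0$ joined to $3$. A further node $*$ is joined to $7$, $1$ or $0$ according as $k=8,7$ or $6$. The reflection $s_i$ negates a parameter $B_i$ and adds $B_i$ to the parameters of the adjacent nodes. The nontrivial actions on the plane are

$$
\begin{aligned}
s_0&:\ X\to X-B_0,\qquad\qquad s_2:\ Y\to Y+B_2,\\
s_3&:\ X\to X+\max(B_3,B_3+X,Y)-\max(0,X,Y),\\
s_3&:\ Y\to Y-B_3+\max(0,B_3+X,Y)-\max(0,X,Y).
\end{aligned}\tag{2.1}
$$

These are the representations of [12, §§5.8–5.10], up to renumbering and, for the decagon, an affine change of coordinates and the signs of the ray positions. Until Section 5 we take $k=8$ and write $B_8=B_*$.

Put $t_+=\max(t,0)$. Define parameters $A_1,\dots,A_9$ and coordinates $P=(U,V)$ by

$$
\begin{gathered}
B_0=A_1+A_2+A_3,\qquad B_i=A_{i+1}-A_i,\\
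X=\sum_{i\le3}(A_i-U)_+-V,\qquad Y=U-A_3+X_+.
\end{gathered}\tag{2.2}
$$

Then $\delta=A_1+\dots+A_9$. For $i\ge1$, the reflection $s_i$ exchanges $A_i$ and $A_{i+1}$ and fixes $P$. This is immediate except for $s_3$. There we use $\max(0,X,Y)=X_++(U-A_3)_+$, which gives

$$X\to X+(A_4-U)_+-(A_3-U)_+ .$$

The rule $Y-X_+\to Y-X_+-B_3$ follows by ultradiscretizing the identity $(1+x)(1+bx+y)=1+x+y+x(b+bx+y)$.

The reflection $s_0$ subtracts $2B_0/3$ from $A_1,A_2,A_3$, adds $B_0/3$ to the other $A_i$, and acts by

$$U'=U-\tfrac23B_0+X_+-(X-B_0)_+,\qquad V'=\sum_{i\le3}(A_i'-U')_+-X+B_0.\tag{2.3}$$

We write $s_{ijl}$ for its conjugate that uses $A_i,A_j,A_l$. Every element of $W$ acts on the plane by a piecewise linear homeomorphism with linear parts in $SL_2(\mathbb Z)$.

The involution

$$\varepsilon:\ (U,V;A)\to(-U,V+3U;-A)$$

sends $X$ to $X-B_0$, and so it commutes with (2.3) and with all of $W$. It reverses both the orientation of the plane and the sign of $\delta$.

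Now define

$$
\begin{aligned}
&\Theta_1=\max(-U,2U+|V|),&&\Theta_2=U+(-V)_+,\\
&\Theta_n=(3-n)U-V\quad(3\le n\le6),&&\Theta_7=\max(-U,-4U-V),\\
&\Theta_8=\max(U,U+V,-5U-V),&&\Theta_9=\max(3U-V,3U+2V,-6U-V).
\end{aligned}
$$

When $\delta=0$, put $H(P;A)=\max_{1\le n\le9}(\Theta_n+\Sigma_n)$, where $\Sigma_n$ is the sum of the $n$ largest $A_i$.

**Lemma 2.1.** *The function $H$ is invariant under $W$ and $\varepsilon$.*

*Proof.* Invariance under permutations is clear. The map $\varepsilon$ fixes $\Theta_9$ and exchanges $\Theta_n+\Sigma_n$ with $\Theta_{9-n}+\Sigma_{9-n}$. It remains to treat $s_0$.

In the $(p,r)$-plane take the nodal cubic $D=pr-p^3-1$, and put $z=D/p^3$. Consider the cubics

$$
\begin{gathered}
F_1=pr^2-r-p^2,\quad F_2=p^2r-p,\quad F_n=p^{6-n}\ (3\le n\le6),\\
F_7=r-p^2,\quad F_8=r^2-p^2r-p,\quad F_9=r^3-3p^3-3-6D.
\end{gathered}
$$

Their quotients by $D$ are, in the same order,

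$$
\begin{gathered}
\frac1p+\frac{p^2(1+z)^2}{z},\qquad p+\frac pz,\qquad \frac{p^{3-n}}z,\qquad \frac1p+\frac1{p^4z},\qquad p+\frac{(1+p^3z)^2}{p^5z},\\
p^3z^2+3(p^3+1)z+3(p^3+p^{-3})+\frac{p^3+p^{-6}}z .
\end{gathered}
$$

These ultradiscretize to the $\Theta_n$ under $(p,z)\to(U,V)$. Let $e_n$ be the elementary symmetric functions of positive numbers $a_1,\dots,a_9$ with product $1$, and put $F=\sum e_nF_n$. Then $F/D$ ultradiscretizes to $H$, and $F=p^{-3}\prod_i(p+a_i)$ on $D=0$.

Put $b=a_1a_2a_3$ and $G=\prod_{i\le3}(p+a_i)$. The polynomials $C_1=D+G$ and $C_2=(bD+G)/p$ are conics. For $i\le3$, the expression $l_i=(bC_1+a_iC_2)/(p+a_i)$ is a linear polynomial. The map (2.3) is the ultradiscretization of

$$p'=b^{1/3}\frac{C_1}{C_2},\qquad D'=bD\prod_{i\le3}\frac{p'+a_i'}{p+a_i}=\frac{Dl_1l_2l_3}{bC_2^3},$$

where $a_i'=b^{-2/3}a_i$ for $i\le3$ and $a_i'=b^{1/3}a_i$ otherwise. Hence

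$$r'=\frac{D'+p'^3+1}{p'}=\frac{b^{-1}Dl_1l_2l_3+bC_1^3+C_2^3}{b^{1/3}C_1C_2^2}.$$

The numerator vanishes on $C_1=0$ and on $C_2=0$. For generic $a_i$ it follows that $r'$ is a conic divided by $C_2$.

Let $F'$ be the cubic for the parameters $a_i'$. Then $C_2^3F'(p',r')$ has degree at most six. It vanishes on each line $l_i=0$, because there $p'=-a_i'$ and $D'=0$. Therefore $F'/D'=\widetilde F/D$ for a cubic $\widetilde F$. On $D=0$ we have $p'=b^{1/3}p$, and substitution gives $\widetilde F=F$ there. So $F'/D'-F/D$ is independent of the point.

Move this constant to the side on which it is nonnegative, and ultradiscretize. One of $H$ and $H\circ s_0$ is then the maximum of the other and a constant, possibly $-\infty$. Neither is constant on an open set, so they are equal. ∎

## 3 The polygons of the tropical pencil

We now allow any $\delta$ and single out $A_9$. Put

$$h(P)=\max_{0\le n\le8}(\Theta_{n+1}+\Sigma_n'),\qquad \Pi(c)=\{h\le c\},$$

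where $\Sigma'_n$ is the sum of the $n$ largest of $A_1,\dots,A_8$. Let $A_9'=A_9-\delta$. If $A_9'\ge A_i$ for all $i\le8$, then

$$H(P;A_1,\dots,A_8,A_9')=A_9'+h(P).\tag{3.1}$$

For $i\le8$ set

$$d=3c,\qquad m_i=c+A_i,\qquad \mu_i=(m_i)_+,\qquad M=\sum_i\mu_i .$$

In this section we order the indices so that $m_1\ge\dots\ge m_8$, and write $M_n=m_1+\dots+m_n$ and $f=d-m_1$.

Call $(d;m)$ *admissible* if $d>\mu_1$ and at least one of the following holds:

1. $M\le2d$ and $\mu_1+\mu_3\le d$;
2. $\mu_1+\mu_2+\mu_3\le d$.

In either case $M+\mu_1\le3d$. Since $A_9'-A_1=3d-M_8-m_1$, formula (3.1) applies.

Call $A$ *dominant* if any three of $A_1,\dots,A_8$ have nonpositive sum. Every level $c>c_*=(A_1/2)_+$ is then admissible: use the second condition if $m_3>0$ and the first otherwise.

In the coordinates $u=U+c$ and $v=V-2U+c$, the inequality $\Theta_{n+1}+\Sigma_n'\le c$ consists of $v\ge M_n-nu$ together with the following conditions. We call $n$ the *index* of each of these inequalities and of any edge that it defines.

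| Index | Further conditions |
|---|---|
| 0 | $u\ge0$, $\ 4u+v\le2d$ |
| 1 | $u\le f$ |
| 6 | $u\ge M_6-2d$ |
| 7 | $u\le3d-M_7$, $\ 3u+v\le4d-M_7$ |
| 8 | $u-v\le3d-M_8$, $\ 7u+2v\le6d-M_8$ |

All the normal vectors are primitive. Length always means lattice length.

**Lemma 3.1.** *For admissible $(d;m)$, the polygon $\Pi(c)$ depends only on $d$ and the $\mu_i$ in these coordinates. It has a base point, continuous in the parameters, from which the indices of the edges do not increase counterclockwise. Its perimeter is*

$$L=3d-M-\sum_{i<j}(m_i+m_j-d)_+ .\tag{3.2}$$

*The edges whose inequalities involve $A_j$ form an arc $J_j$ that starts at the base point and has length*

$$\ell_j=\mu_j-\sum_{i\ne j}(m_i+m_j-d)_+ .\tag{3.3}$$

*Proof.* The nine inequalities $v\ge M_n-nu$ say that $v\ge\beta(u):=\sum_i(m_i-u)_+$. Length along this graph is measured by $u$, and the index drops at $u=m_j$. Admissibility implies that only the pair $\{1,2\}$ can contribute to the sums in (3.2) and (3.3).

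*Case $M\le2d$.* The further conditions of indices 6, 7 and 8 follow from those of index 0. The polygon is

$$0\le u\le\min(f,d/2),\qquad\beta(u)\le v\le2d-4u,$$

and the base point is $(0,M)$. The left edge has length $2d-M$. The top and the bottom each have length $\min(f,d/2)$. If $m_1>d/2$, there is also a right edge, of index 1 and length

$$2d-4f-\beta(f)=2m_1-d-(m_2-f)_+\ge0 .$$

Adding these lengths gives both formulas.

*Case $M>2d$.* The second admissibility condition holds, so $M_6\le2d$ and $M_7\le7d/3$. If $m_8\le0$, the inequalities of index 8 follow from those of indices 0 and 7. We may therefore assume $m_8\ge0$.

The bottom graph now begins on the line $5u+v=2d$, at

$$u_0=\begin{cases}(M-2d)/3,&M_7-2m_8\le2d,\\ (M_7-2d)/2,&\text{otherwise}.\end{cases}$$

In the first case $u_0\le m_8$, and in the second $m_8<u_0\le m_7$. Going to the right from this vertex, the upper boundary has

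- an edge of length $(u_0-m_8)_+$ on $3u+v=4d-M_7$;
- an edge of length $\min(u_0,m_8)$ on $7u+2v=6d-M$.

They replace the missing piece $0\le u\le u_0$ of the graph, with the same indices and lengths. The second edge ends at $(M-2d,10d-4M)$, on the line $4u+v=2d$.

If $M\le5d/2$, this endpoint is the base point, since $M-2d\le\min(f,d/2)$. The rest of the boundary is as in the first case, with the top edge shortened by $M-2d$.

If $M>5d/2$, then $m_1\le3d-M<d/2$. The line $u-v=3d-M$ cuts the second edge at $\big((4d-M)/3,(2M-5d)/3\big)$; the point lies on that edge because $M\le3d$ and $4M_7\le10d$. This removes length $(2M-5d)/3$ and creates an edge of the same length and index, which ends at the base point $(3d-M,0)$. In both cases (3.2) and (3.3) follow.

The unused inequalities are redundant. We have $0\le u\le d/2$, which settles the unused bounds on $u$, and also $u-v\le3d-M$ when $M\le5d/2$. When $M>5d/2$, the condition $4u+v\le2d$ follows from the two further conditions of index 8, with weights $1/9$ and $5/9$. When $u_0\le m_8$, the condition $3u+v\le4d-M_7$ follows from $v\ge M-8u$ and $7u+2v\le6d-M$, with the same weights. ∎

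For dominant $A$ the minimum of $h$ is $c_*$. The set $\Pi(c_*)$ is a point if $A_1\le0$. Otherwise it is a vertical segment of length

$$g=\min(3A_1/2,\ A_1-A_2).\tag{3.4}$$

**Lemma 3.2.** *For generic admissible parameters with $m_j>0$, the two edge normals at each end of $J_j$ form a basis of $\mathbb Z^2$.*

*Proof.* Lower $m_j$ by a small amount $t$. The lines carrying $J_j$ move outward by $t$, and the other lines stay fixed. Each end of the complementary arc advances by $t/|\Delta|$, where $\Delta$ is the integer determinant of the normals there. By (3.2) and (3.3), $L-\ell_j$ increases by $2t$. So $|\Delta|=1$ at both ends. ∎

## 4 Piecewise linear transformations of polygons and spirals

### 4.1 Translations are rotations

For $j\le8$, let $T_j\in W$ be the translation $A_j\to A_j+\delta$, $A_9\to A_9-\delta$.

**Proposition 4.1.** *Let $A$ be dominant. Then $T_j$ moves every point of $\partial\Pi(c)$ counterclockwise along $\partial\Pi(c)$ through the length $\ell_j$. The polygon and the length are computed from the parameters before the step.*

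*Proof.* Fix two indices $a\neq b$ in $\{1,\dots,9\}$. The permutations and the reflections $s_{ijl}$ on the other seven indices generate $W(E_7)$. Its longest element negates those seven parameters and fixes $\delta$ and $A_a-A_b$. Composing it with $\varepsilon$ and the transposition $(ab)$ gives a map $\iota_{ab}$, a form of the Geiser involution. This map subtracts $\delta$ from $A_a$ and $A_b$ and fixes the other parameters. Its action on the plane reverses orientation and depends only on the other seven parameters.

For any $i\le8$ different from $j$, comparing the actions on parameters gives

$$T_j=\iota_{ji}\circ\iota_{9i}.$$

The first factor to act does not depend on $A_9$, and the second sees $A_9'$ in its place. We may therefore replace $A_9$ by $A_9'$ and assume $\delta=0$.

By Lemma 2.1, $\iota_{ab}$ then preserves the level sets of $H$, for all $A_a,A_b$ with the given sum. It acts on $\partial\Pi(c)$ as an isometry that reverses orientation. Let $\varphi\in\mathbb R/L\mathbb Z$ be the counterclockwise distance from the base point. We claim that

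$$\iota_{9i}:\varphi\to\ell_i-\varphi,\qquad\iota_{ji}:\varphi\to\ell_i+\ell_j-\varphi .\tag{4.1}$$

By continuity, we may take the parameters generic.

Suppose $m_i>0$, and lower $m_i$ slightly while keeping $d$ fixed. The map $\iota_{9i}$ preserves both the old and the new polygon. The old boundary points that become interior form $J_i$, up to finitely many points. Hence $\iota_{9i}$ preserves $J_i$ and exchanges its ends.

For $\iota_{ji}$, suppose by symmetry that $m_j>m_i$, and suppose $m_j>0$. Lower $m_j$ and raise $m_i$ by the same small amount. The same argument shows that $\iota_{ji}$ exchanges the ends of $J_j\setminus J_i$. This proves (4.1) in these cases.

In the remaining cases the relevant $m_i$ or $m_j$ is negative. Raise it to zero, keeping $m_i+m_j$ fixed in the case of $\iota_{ji}$. Neither the polygon, its base point nor the involution changes. Raising it slightly further keeps the parameters admissible, so (4.1) follows by continuity.

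Composing the two reflections gives $\varphi\to\varphi+\ell_j$. ∎

For $\delta=0$ this already solves the equations. From now on $\delta\ne0$. Using $\varepsilon$, we assume $\delta=-Q<0$, so that $T_j$ lowers $A_j$ by $Q$.

### 4.2 Coordinates along the spirals

Let $A\in\mathcal A_0$ or $A\in\mathcal A_1$. Both regions are convex and consist of dominant parameters. In $\mathcal A_0$ the polygon $\Pi(Q)$ is a triangle independent of $A$, and we consider only points outside it.

Give a point the coordinates $c=h(P)$ and $y\in[0,L(c))$, where $y$ is the counterclockwise distance *from $P$ to the base point*. Lemma 3.1 makes the passage between $(U,V)$ and $(c,y)$ explicit and piecewise linear.

Put $f=2c-A_1$ in $\mathcal A_1$, as before, and adopt the convention $f=\infty$ in $\mathcal A_0$. Let $\rho=\min(Q,f)$. Define

$$\psi(t)=\sum_{n\ge0}(t-nQ)_+,\qquad\langle t\rangle=\frac{\bar t\,(Q-\bar t\,)}{2Q},$$

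where $\bar t\in[0,Q)$ is the residue of $t$ modulo $Q$. Then

$$\psi(t)-\psi(t-Q)=t_+,\qquad \psi(t)=\frac{t(t+Q)}{2Q}+\langle t\rangle\quad(t\ge-Q).\tag{4.2}$$

The function

$$N(\sigma)=\frac{9\sigma(\sigma+Q)}{2Q}-\sum_{i\le8}\psi(\sigma+A_i)+\sum_{i<j\le8}\psi(A_i+A_j-\sigma-Q)\tag{4.3}$$

satisfies $N(\sigma)-N(\sigma-Q)=L(\sigma)$ for $\sigma\ge c_*$, by (3.2). The two integrals are

$$
\boxed{\ \sigma=\begin{cases}c,&y\ge\rho,\\ c+Q-y,&y<\rho,\end{cases}\qquad S=N(\sigma-Q)+y.\ }\tag{4.4}
$$

We call the set with a given value of $\sigma$ a *turn*. Away from the centre, a turn follows $\partial\Pi(\sigma)$ and, during its last length $Q$, moves inward to the base point of $\Pi(\sigma-Q)$. The next turn begins there, and $S$ is continuous at the junction. Far from the origin these curves bend exactly on the eleven rays lying along $U=A_i$, $V=0$ and $V=-3U$. They are spiraling undecagons.

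For $A\in\mathcal A_0$, let $\mathcal M$ be the set of $(\sigma,S)\in\mathbb R/Q\mathbb Z\times\mathbb R$ with

$$S>\frac{9\sigma(\sigma-Q)}{2Q}+2Q-\sigma,\qquad\text{for the representative } Q<\sigma\le2Q .$$

For $A\in\mathcal A_1$, let $\mathcal M$ be the quotient of $\mathbb R/Q\mathbb Z\times\mathbb R$ by

$$(\sigma,S)\sim(A_1-\sigma,\ R(\sigma)-S),\qquad R(\sigma)=-4\langle2\sigma-A_1\rangle-\langle\sigma+A_1\rangle-\langle2A_1-\sigma\rangle .\tag{4.5}$$

In each region, $\mathcal M$ is unchanged when the $A_i$ are shifted by multiples of $Q$.

**Proposition 4.2.** *Formula (4.4) defines a homeomorphism $\Phi_A$ onto $\mathcal M$. Its domain is the complement of $\Pi(Q)$ in $\mathcal A_0$, and the whole plane in $\mathcal A_1$. Its inverse is computed as follows.*

1. *In $\mathcal A_0$, take the representative $\sigma_0\in(Q,2Q]$. In $\mathcal A_1$, write $\sigma_0=A_1/2+e$ with $0\le e<Q$, choosing a pair in (4.5) for which $S\ge N(\sigma_0-Q)+2\min(e,Q-e)$.*
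2. *Let $\sigma$ be the least element of $\sigma_0+Q\mathbb Z_{\ge0}$ with $S<N(\sigma)$.*
3. *Put $y=S-N(\sigma-Q)$ and $c=\sigma-(Q-y)_+$. In $\mathcal A_1$, if $\sigma<(A_1+Q)/2$, put $c=\sigma$ instead.*

*Proof.* In $\mathcal A_0$, the turns with $\sigma>2Q$ are complete. For $Q<\sigma\le2Q$, the condition $c>Q$ reads $y>2Q-\sigma$, and $N(\sigma-Q)=9\sigma(\sigma-Q)/(2Q)$. This gives $\mathcal M$ and the stated inverse.

In $\mathcal A_1$, write $\sigma=A_1/2+e$ with $e\ge0$. Solving (4.4) gives the following turns, up to their endpoints.

| Range of $e$ | Range of $y$ | Level |
|---|---|---|
| $e\ge Q$ | $[0,L(\sigma)]$ | $c=\sigma-(Q-y)_+$ |
| $Q/2\le e\le Q$ | $[2(Q-e),L(\sigma)]$ | $c=\sigma-(Q-y)_+$ |
| $0\le e\le Q/2$ | $[2e,L(\sigma)]$ | $c=\sigma$ |

For $0<e<Q$, the turns $\sigma$ and $\sigma^*=A_1+Q-\sigma$ have the same inner endpoint. The two values of $S$ there add up to

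$$N(\sigma-Q)+N(\sigma^*-Q)+4\min(e,Q-e).$$

In this sum, the terms containing $A_i$ with $i\ge2$ vanish or cancel in pairs. With $\eta=|e-Q/2|$, formula (4.2) evaluates the rest as

$$8\eta^2/Q-4\eta-\langle\sigma+A_1\rangle-\langle2A_1-\sigma\rangle .$$

This is $R(\sigma)$, because $\langle2e\rangle=\eta-2\eta^2/Q$. Thus the two spirals join to form one line, with the identification (4.5).

For $e=Q/2$ the spiral simply ends. For $e=0$ the last turn covers the segment $\Pi(c_*)$ twice, with $y$ and $L(c_*)-y$ giving the same point. This is again (4.5). The turns cover the plane and have no other overlaps, which proves the proposition. ∎

By (4.2), the increasing sequence $N(\sigma_0+nQ)$ is quadratic in $n$ on each of a bounded number of intervals. Step 2 therefore needs only a bounded number of comparisons, one square root and one integer part.

### 4.3 The first integrals

For $\lambda\in\mathbb Z^8$ put $T_\lambda=\prod_jT_j^{-\lambda_j}$, so that $T_\lambda$ sends $A_i$ to $A_i+Q\lambda_i$ for $i\le8$.

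**Theorem 4.3.** *Suppose $A$ and $A'=T_\lambda A$ both lie in $\mathcal A_0$, or both lie in $\mathcal A_1$. Then on the plane*

$$T_\lambda=\Phi_{A'}^{-1}\circ\Phi_A ,$$

*except that in $\mathcal A_0$ the triangle $\Pi(Q)$ is fixed pointwise.*

*Proof.* We can join $A$ to $A'$ inside the region by steps $T_j^{\pm1}$. In $\mathcal A_0$, first lower parameters and then raise them. In $\mathcal A_1$, lower $A_2,\dots,A_8$ far enough, adjust $A_1$, and then raise the others. So it suffices to treat one step $T_j$. By continuity we may take $A$ and the point generic. In $\mathcal A_0$ we have $\ell_j=0$ for $c\le Q$, which proves the assertion about the triangle.

*Preliminary bounds.* Call $j$ *ordinary* unless $j=1$ and $A\in\mathcal A_1$. For ordinary $j$, formula (3.3) gives $\ell_j=\min(\mu_j,f)$.

The arc of index 0 has length $3d-M-\max_i\mu_i$, which does not decrease with $c$. This length is $9Q$ at $c=Q$ in $\mathcal A_0$, and $g\ge2Q$ at $c=c_*$ in $\mathcal A_1$. Likewise, in $\mathcal A_1$ the length $\ell_1$ increases from $g$. Hence

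$$L-\ell_j\ge2Q\ \text{ for all } j,\qquad \ell_j\ge2Q\ \text{ if $j$ is not ordinary}.\tag{4.6}$$

*The label is conserved.* Write $\equiv$ for equality modulo $Q$ and, in $\mathcal A_1$, modulo the reflection $\sigma\to A_1-\sigma$. In $\mathcal A_1$ we have $c-f=A_1-c\equiv c$. So in both regions

$$\sigma\equiv c-\min(y,Q,f),\qquad\text{and}\qquad\sigma\equiv c\ \text{ if } y\ge\rho .\tag{4.7}$$

Let $P$ have coordinates $(c,y)$, and write $\ell=\ell_j$ and $\mu=\mu_j$. By Proposition 4.1, the point $P'=T_jP$ has coordinates $(c,y-\ell\bmod L)$ for the old parameters. To find its new coordinates $(c^+,y^+)$, keep $P'$ fixed and lower $A_j$ at unit speed for time $Q$. Lemma 3.2 gives two rules.

- While $P'$ is on the arc complementary to $J_j$, its level is constant. Its $y$-coordinate increases at unit speed until $m_j$ reaches zero, and is constant afterwards.
- While $P'$ is interior to $J_j$ and the polygon is nondegenerate, its level decreases at unit speed. The lines carrying $J_j$ stay fixed, and both ends of $J_j$ approach $P'$ at unit speed.

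In $\mathcal A_0$ the level decreases only while $c>-A_j\ge Q$, so we stay outside the triangle.

Suppose first that $y\ge\ell$. Then $c^+=c$ and $y^+=y-\ell+\min(Q,\mu)$. If $j$ is ordinary and $\ell=\mu\le Q$, then $y^+=y$ and $\rho^+=\rho$. Otherwise $y\ge\ell\ge\rho$ and $y^+\ge\min(Q,\mu)\ge\rho^+$. In either case $\sigma^+\equiv\sigma$.

Now suppose that $y<\ell$. Then $P'$ lies in $J_j$, at distance $x=\ell-y$ from its start and $y$ from its end. For ordinary $j$, the point reaches an end before the polygon can degenerate, since $\ell\le f$. For non-ordinary $j$, the width $f$ decreases at unit speed. The second rule therefore applies for the time

$$s=\min(Q,x,y,f),$$

and $c^+=c-s$. There are three cases.

*(i) $s=\min(Q,y)$.* At time $s$ the point lies in $J_j$. By (4.6) its $y$-coordinate is at least $2Q$, and it does not decrease later. So $\sigma^+\equiv c-s\equiv\sigma$.

*(ii) $s=x$.* The point reaches the base point when $m_j=\mu-2x$, so $y^+=\min(Q-x,\mu-2x)$. If $j$ is ordinary, then $f^+=f-2x$, and

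$$\sigma^+\equiv c-x-\min(Q-x,\mu-2x,f-2x)=c-\min(Q,y)\equiv\sigma .$$

If $j$ is not ordinary, (4.6) gives $y\ge Q$ and $y^+=Q-x$. Also $f^+=f-2x+Q\ge y^+$. Hence $\sigma^+\equiv c-Q\equiv\sigma$.

*(iii) $s=f$, with $j$ not ordinary.* At time $f$ the polygon is a segment, so $P'$ lies on the edge $u=0$. Afterwards its level is constant, while the width grows and the base point recedes at unit speed. Thus $y^+\ge Q-f=f^+$, and $\sigma^+\equiv c-f\equiv\sigma$.

*The length is conserved.* The edge normals are primitive, so $dc\wedge dy$ is the area form, up to a fixed sign. By (4.4), $d\sigma\wedge dS=dc\wedge dy$, and the identification (4.5) preserves this form.

Since $T_j$ preserves area, orientation and the label, it acts on $\mathcal M$ locally as $(\sigma,S)\to(\sigma,S+\Delta)$, with $\partial\Delta/\partial S=0$ on each piece. By continuity, $\Delta$ is constant along each generic spiral.

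Evaluate $\Delta$ far out on the spiral, at a point with $y>\ell=m_j>Q$. There $\sigma^+=\sigma=c$ and $y^+=y-(m_j-Q)$. By (4.3), the quantity $N(c-Q)$ increases by

$$\psi(m_j-Q)-\psi(m_j-2Q)=m_j-Q .$$

Hence $\Delta=0$. ∎

For example, let $Q=1$ and $A_1=4$, with $A_2,\dots,A_8$ very negative. The point $(U,V)=(-2.2,2.6)$ has $(c,y)=(2.2,3)$ and $(\sigma,S)=(2.2,-1.32)$. Case (iii) applies to $T_1$. The image $(-1.8,2.8)$ has $(c,y)=(1.8,3.4)$ and $(\sigma,S)=(1.8,0.68)$. The two pairs agree in $\mathcal M$, since $R(2.2)=-0.64$.

## 5 Solutions of the ultradiscrete Painlevé equations

### 5.1 Enneagons and decagons

For $k=6,7$, define $A_1,\dots,A_k$, $U$ and $V$ by (2.2). The generators $s_0,\dots,s_{k-1}$ act as in Section 2. Introduce the remaining $A_i$ by

$$B_*=A_1+A_8+A_9\quad(k=7),\qquad\qquad B_*=A_7+A_8+A_9,\quad A_7=A_8\quad(k=6),$$

leaving $A_9-A_8$ free. In both cases the null root is again $\delta=\sum_iA_i$.

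Since $s_*$ fixes $X$ and $Y$, it sends $U$ to $U+B_*/3$. It fixes $V$ when $k=6$, and when $k=7$ it acts by

$$V\to V+(A_1-B_*-U)_+-(A_1-U)_+ .$$

By (2.3), these are exactly the actions of $s_{789}$ and $s_{189}$, respectively, once $A_9-A_8$ is large enough. The actions on the parameters agree as well. So on any bounded set of data, a given element of $W(E_k^{(1)})$ acts as an element of $W(E_8^{(1)})$ with $A_9-A_8$ large.

The orthogonal complements of the root systems $A_1$ and $A_2$ in the $E_8$ lattice are the $E_7$ and $E_6$ root lattices. Our subgroup therefore contains every translation that fixes the differences of $A_{k+1},\dots,A_9$. In particular, it contains $T_\lambda$ for every $\lambda\in6\mathbb Z^k$, where we take

$$\lambda_{k+1}=\dots=\lambda_9=-\frac{\lambda_1+\dots+\lambda_k}{9-k}.$$

On bounded sets, the terms of $h$, $L$ and $N$ that contain $A_i$ with $k<i\le8$ drop out. Proposition 4.2 and Theorem 4.3 thus hold for $k=6,7$, with these terms omitted.

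The sign of $\delta$ can again be reversed. For $k=7$, use $\varepsilon$ followed by the exchange of $A_8$ and $A_9$. For $k=6$, exchange $X$ and $Y$, exchange $B_0$ with $B_2$ and $B_*$ with $B_1$, and negate all the $B_i$. This normalizes (2.1).

Theorem 1.1(a) is now proved for all three types.

### 5.2 Arbitrary elements

Let $W_0=\langle s_0,\dots,s_{k-1}\rangle$ be the finite Weyl group. It carries any parameters into the chamber

$$A_1\ge\dots\ge A_k,\qquad A_1+A_2+A_3\le0 .$$

If now $A_1<2Q$, lower all of $A_1,\dots,A_k$ by $6Q$; the result lies in $\mathcal A_0$. Otherwise lower $A_2,\dots,A_k$ by $6Q$; the result lies in $\mathcal A_1$. These operations come from a fixed finite subset of $W$.

One translation $T_\lambda$ with $\lambda\in6\mathbb Z^k$, found by taking integer parts, then moves the parameters into the corresponding box:

$$
\begin{aligned}
&\{-7Q<A_i\le-Q\ \text{ for all } i\}\subset\mathcal A_0,\\
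&\{2Q\le A_1<8Q,\ \ -10Q<A_i\le-4Q\ \text{ for } i\ge2\}\subset\mathcal A_1 .
\end{aligned}
$$

Write $\pi_A$ for the whole reduction, a translation preceded by an element of the finite set. For any $w$, the element $w_2=\pi_{wA}\,w\,\pi_A^{-1}$ sends a point of these boxes to a point of these boxes. An affine Weyl group acts properly, so only finitely many elements do this. By homogeneity, the finite set does not depend on $Q$.

The identity $w=\pi_{wA}^{-1}w_2\pi_A$ is the factorization in Theorem 1.1(b). The count of operations follows from Theorem 4.3 and the observation after Proposition 4.2.

### 5.3 Long-time behaviour

We prove Theorem 1.1(c). It suffices to consider $n\to+\infty$, since $w$ may be replaced by $w^{-1}$.

A sequence that is affine in $n$ eventually stays in one linear piece of any fixed piecewise linear map. We may therefore apply fixed elements of $W$ and pass freely between $(X,Y)$ and $(U,V)$.

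Three times a root translation shifts the $A_i$ by integer multiples of $Q$. Hence $w^{6\nu}=T_\lambda$ with all $\lambda_i$ even. After conjugating by $W_0$, we may assume

$$\lambda_1\ge\dots\ge\lambda_k,\qquad\lambda_1+\lambda_2+\lambda_3\le0 .$$

Put $A(n)=T_\lambda^nA$.

*Case $\lambda_1\le0$.* After a fixed translation, $A(n)\in\mathcal A_0$ for all $n\ge0$. Points of the triangle are fixed. For any other point, $(\sigma,S)\in\mathcal M$ is conserved.

On a bounded range of levels, the terms of $h$ and $N$ containing an $A_i$ with $\lambda_i<0$ eventually drop out, and the other terms do not change. The limiting function $N$ is still unbounded along $\sigma_0+Q\mathbb Z_{\ge0}$. By Proposition 4.2, the point $(U,V)$ is eventually constant.

*Case $\lambda_1>0$.* After lowering $A_2,\dots,A_k$ by a fixed amount, $A(n)\in\mathcal A_1$ for all large $n$. Put $G_i=A_i+A_1/2$. For $\sigma=A_1/2+e$ with $e\ge-Q$,

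$$N(\sigma)=\frac{9\sigma(\sigma+Q)}{2Q}-\psi(\sigma+A_1)+\sum_{i\ge2}\big[\psi(G_i-e-Q)-\psi(G_i+e)\big].$$

Fix $e$ and apply (4.2). Since the $\lambda_i$ are even, the periodic terms are independent of $n$. The quadratic terms in $n$ cancel. So $N(\sigma)$ is affine in $n$ for large $n$, and

$$N(\sigma)=\frac{2e+Q}{Q}\,g(n)+O(1),$$

where $g=3A_1/2-\sum_{i\ge2}(G_i)_+$ is the length (3.4).

The two possible values of $e\in[0,Q)$ in Step 1 of Proposition 4.2 do not depend on $n$. For both, $N(\sigma_0)$ is bounded below. Each further turn adds at least $2Q$, by (4.6), so Step 2 stops after a bounded number of turns. Only finitely many comparisons occur, and each compares eventually affine functions of $n$. Their outcomes are eventually constant. Thus $c$ and $y$, and hence $(U,V)$, are eventually affine in $n$.

Finally, the word $T$ in [12, §5.10] has the form $\gamma s_0\gamma^{-1}s_0$. Applying its first 28 reflections shows that $\gamma$ sends the root $B_0$ to $\delta-B_0$. So $T$ is a translation by a root, and is conjugate to $T_8$, as is $T^{-1}$. The first case applies with $\lambda=(0,\dots,0,-1)$, and that case did not use evenness. This completes the proof of Theorem 1.1. ∎

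The enneagon and decagon equations in [12] also involve diagram automorphisms. A fixed power of each lies in $W$, so they are solved in the same way.

## 6 Discussion of the remaining cases

The solution consists of two formulas and a finite set of Bäcklund transformations that lead to their regions. We do not have a single expression valid for all parameters. The two regions have different centres: one is a fixed triangle, and the other is a segment along which solutions can travel at a speed depending on $\sigma$.

We have not carried out the comparison with the coordinates of [12] for eight or fewer sides, and we do not treat parity variables. For twelve or more sides, the group is no longer of affine type, and the arguments here do not apply.

## 7 Conclusion

The spirals of [12] are the level curves of a first integral, and normalized length along them is the conjugate integral. Together they solve the three ultradiscrete Painlevé equations of type $E$. They also solve the connection problem, since Theorem 1.1(b) evaluates the map from a large negative time to a large positive time in a bounded number of steps.

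Formula (3.2) has the form of an anticanonical degree on a del Pezzo surface after its negative curves are contracted. It is natural to expect that $\Phi_A$ is a tropical limit of a Riemann–Hilbert map to the monodromy spaces of [3]. We have not proved this.
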